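\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{lmodern}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\CB}{\mathcal{CB}}
\newcommand{\MCB}{M_{\mathcal{CB}}A}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\title[A short proof of Fourier--Schur transference]{A short proof of the
transference between Schur and Fourier multipliers on non-commutative
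$L^p$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a locally compact group. Caspers and de la Salle proved that the
completely bounded norm of a Fourier multiplier on $L^p(\cL G)$ dominates that
of the corresponding Schur multiplier on $\cS_p(L^2G)$, and that the two agree
if $G$ is amenable. We deduce both statements from a single two-sided estimate
for the Schatten norm of a corner of an element of $L^p(\cL G)$. The estimate
follows from Plancherel's theorem, Jensen's inequality and a second order
Taylor bound. It treats all $1\le p<\infty$ and all groups, unimodular or not,
in the same way, and it replaces the interpolation theory of the original proof.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the comparison of two operators attached to a
completely bounded multiplier $\phi\in\MCB(G)$ of a locally compact group $G$.
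The Schur multiplier $M_\phi^p$ acts on the Schatten class $\cS_p(L^2G)$ and
multiplies a kernel by $\phi(st^{-1})$. The Fourier multiplier $T_\phi^p$ acts
on the non-commutative $L^p$-space of the group von Neumann algebra $\cL G$ and
is formally given by $\lambda_s\mapsto\phi(s)\lambda_s$. For $p=\infty$ the
second is a restriction of the first, and their completely bounded norms are
equal by a theorem of Bo\.zejko and Fendler \cite{BF}.

We give a new proof of the following result. It is due to Neuwirth and Ricard
\cite{NR} for discrete groups and to Caspers and de la Salle
\cite[Theorems 4.2, 5.2 and Corollary 5.3]{CS} in general.

\begin{thm}\label{thm=main}
Let $G$ be a locally compact group, $1\le p\le\infty$ and $\phi\in\MCB(G)$.
\begin{enumerate}[(i)]
\item We have
$\|M_\phi^p\|_{\CB(\cS_p(L^2G))}\le\|T_\phi^p\|_{\CB(L^p(\cL G))}$.
\item If $G$ is amenable, then equality holds in \textup{(i)}, and
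$\|T_\phi^p\|\le\|M_\phi^p\|$. For $p<\infty$ there is moreover a complete
isometry from $L^p(\cL G)$ into an ultrapower of $\cS_p(L^2G)$ which
intertwines $T_\phi^p$ and $M_\phi^p$ for every $\phi$.
\end{enumerate}
\end{thm}

The theorem has multilinear versions \cite{CKV,Vos} and a local version
\cite{PST}. It was recently shown that equality can fail for free groups
\cite{GPPW}. Since the case $p=\infty$ is \cite{BF}, we assume from now on that
$1\le p<\infty$.

\vspace{0.3cm}

Neuwirth and Ricard gave two arguments for amenable discrete groups. The first
\cite[Section 2]{NR} uses the Szeg\H{o} limit theorem of B\'edos \cite{Bed}, and
the second \cite[Section 3]{NR} uses complex interpolation. The first one needs
a trace and a dense set of bounded operators in $L^p(\cL G)$, and for
non-unimodular $G$ the Plancherel weight provides neither. Caspers and de la
Salle extended the second. They show that compression by $P_F$, the projection
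onto $L^2F$, is compatible with the interpolation scale of the Plancherel
weight, together with several further properties of that scale
\cite[Theorem 6.2]{CS}. From this they obtain (ii) by duality. They obtain (i)
by a separate construction for rational $p$, followed by continuity in $p$. The
proof in \cite{Vos} takes their bound on $P_FxP_F$ as an input.

We return to the Szeg\H{o} approach, which turns out to need neither a trace nor
bounded operators. Let $x=u|x|$ be a unit vector of $L^p(\cL G)$. Its image
$u|x|^{p/2}$ under the Mazur map is a unit vector of $L^2(\cL G)$, so by
Plancherel's theorem it corresponds to a unit vector $\zeta\in L^2G$. We show
that for every relatively compact $F\subset G$ of positive measure,
\begin{equation}\label{eq=intro}
1-C_p\int_G\frac{|gF\setminus F|}{|F|}\,|\zeta(g)|^2\,dg
\ \le\ \frac{\|P_FxP_F\|_p}{|F|^{1/p}}\ \le\ 1 .
\end{equation}
There are two ways to make the integral small. If $x$ is fixed and $F$ runs
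through a F\o{}lner net, we get (ii). If $F$ is fixed and $\zeta$ concentrates
at the identity, which is possible in every group, we get (i). Inequality
\eqref{eq=intro} is proved directly for each $x$ and each $p$, with matrix
coefficients. The comparison of the norms therefore needs no interpolation
scale, no duality, no modular automorphisms and no dense subspace of
$L^p(\cL G)$.

Several ideas are borrowed. The upper bound in \eqref{eq=intro} is
\cite[Theorem 5.1]{CS}, and our proof of it is Berezin's convexity argument
\cite{Ber}. The proof of the lower bound adapts the remainder estimate of Laptev
and Safarov \cite{LapSaf}. Their estimate concerns functions with bounded second
derivative; the function we need is in general singular at $0$, and we use its
multiplicativity instead. The embedding in (ii) is that of \cite{NR,CS}. The
conjugation by a diagonal unitary in the proof of (i) goes back to
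\cite{BF,Pis,NR}, and we use it in the form given in \cite{CS}. No result of
\cite{CS} enters the proofs. We do not discuss the obstruction for non-amenable
groups in \cite[Section 2]{CS}, which is independent of Theorem \ref{thm=main}.

\vspace{0.3cm}

Section \ref{sec=prelim} contains the definitions and the standard facts that we
use. Inequality \eqref{eq=intro} is proved in Section \ref{sec=corners}. Parts
(i) and (ii) of Theorem \ref{thm=main} are derived from it in Sections
\ref{sec=transference} and \ref{sec=amenable}. In \cite{CS} the existence of
$T_\phi^p$ also rests on interpolation. So that (ii) does not depend on this, we
construct $T_\phi^p$ for amenable groups in Section \ref{sec=existence}, using
the Hausdorff--Young theorem.

\section{Preliminaries}\label{sec=prelim}

\subsection{General notation}
We write $|E|$ for the left Haar measure of $E\subset G$ and $\lambda$ for the
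left regular representation. The modular function $\Delta$ satisfies
$\int f(st)\,ds=\Delta(t)^{-1}\int f(s)\,ds$. The compactly supported elements
of $L^2G$ form the space $L^2_cG$. Multiplication by $1_E$, on $L^2G$ or on
$\C^n\otimes L^2G$, is denoted by $P_E$. The letter $F$ always stands for a
relatively compact Borel set of positive measure.

\subsection{Schur multipliers}\label{subsec=schur}
Let $\alpha,\beta$ be bounded measurable maps from a $\sigma$-finite measure
space $\Omega$ to a separable Hilbert space. It is classical that the Schur
multiplier with symbol $\langle\alpha(\omega),\beta(\omega')\rangle$ has norm at
most $\sup\|\alpha\|\sup\|\beta\|$ on $\cS_p(L^2\Omega)$, see
\cite[Section 1]{LS}. A function $\phi$ belongs to $\MCB(G)$ if and only if
\begin{equation}\label{eq=factorization}
\phi(st^{-1})=\langle\alpha(s),\beta(t)\rangle,\qquad s,t\in G,
\end{equation}
for bounded continuous maps $\alpha,\beta$ from $G$ to a Hilbert space
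\cite{BF,Jol}. In particular $M_\phi^p$ is completely bounded. We fix such a
$\phi$ and rescale it so that $\alpha$ and $\beta$ take values in the unit ball.

For a measurable map $\tau:\Omega\to G$ with relatively compact range, let
$S_\tau$ be the Schur multiplier on $\cS_p(L^2\Omega)$ with symbol
$\phi(\tau(\omega)\tau(\omega')^{-1})$. Consider the continuous pseudometric
$d(s,t)=\max\{\|\alpha(s)-\alpha(t)\|,\|\beta(s)-\beta(t)\|\}$ on $G$. Changing
first $\alpha\circ\tau$ into $\alpha\circ\tau'$ and then $\beta\circ\tau$ into
$\beta\circ\tau'$, we get
\begin{equation}\label{eq=perturbation}
\|S_\tau-S_{\tau'}\|\le 2\sup_{\omega\in\Omega}d(\tau(\omega),\tau'(\omega)).
\end{equation}

\subsection{The non-commutative $L^p$-spaces}
Put $\cM_n=M_n\otimes\cL G$. As in \cite{CS}, $L^p(\cM_n)$ is the Connes--Hilsum
space \cite{Con,Hil} for the Plancherel weight on the commutant. Its elements
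are closed densely defined operators on $\C^n\otimes L^2G$. Such an operator,
with polar decomposition $x=u|x|$, lies in $L^p(\cM_n)$ when $u\in\cM_n$ and
$|x|^p\in L^1(\cM_n)$, and then $\|x\|_p^p=\||x|^p\|_1$. So by definition the
Mazur map
\[
x=u|x|\longmapsto z=u|x|^{p/2}
\]
is a bijection between the unit spheres of $L^p(\cM_n)$ and $L^2(\cM_n)$.

Sums and products are the closures of the algebraic ones, and H\"older's
inequality holds. The norm is preserved by taking adjoints and by multiplying
with unitaries of $\cM_n$. The space $L^p(\cM_n)$ is identified with the
$n\times n$ matrices over $L^p(\cL G)$, and
$\|a\otimes x\|_p=\|a\|_p\|x\|_p$. The completely bounded norm of a map $T$ on
$L^p(\cL G)$ is the supremum over $n$ of the norms of $\id\otimes T$ on
$L^p(\cM_n)$. For maps on $\cS_p(L^2G)$ one uses $\cS_p(\C^n\otimes L^2G)$.

We use Plancherel's theorem in the following form. It is
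\cite[Theorem 3.2]{Terp}, applied to each matrix entry. We write $|\zeta(g)|$
for the Hilbert--Schmidt norm of the matrix $\zeta(g)$.

\begin{prop}\label{prop=plancherel}
There is a unitary $z\mapsto\zeta$ from $L^2(\cM_n)$ onto $L^2(G;\cS_2^n)$ such
that $\dom(z)$ contains $\C^n\otimes L^2_cG$, and $z$ acts on this space by the
kernel $\zeta(st^{-1})\Delta(t)^{-1/2}$.
\end{prop}

\subsection{Corners}
Let $x=u|x|\in L^p(\cM_n)$ and $\xi,\eta\in\C^n\otimes L^2_cG$. The operators
$u|x|^{p/2}$ and $|x|^{p/2}u^*$ belong to $L^2(\cM_n)$. Hence $\xi$ and
$u^*\eta$ lie in $\dom(|x|^{p/2})\subset\dom(|x|^{1/2})$, and we may set
\[
B_x(\xi,\eta)=\langle|x|^{1/2}\xi,|x|^{1/2}u^*\eta\rangle .
\]
This equals $\langle x\xi,\eta\rangle$ whenever $\xi\in\dom(x)$. It depends
linearly on $x$, by \cite[Proposition 11]{Hil} for $p>1$ and by the definition
of the spatial derivative for $p=1$. The \emph{corner} $P_FxP_F$ is the operator
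on $\C^n\otimes L^2F$ given by the form $B_x$. Theorem \ref{thm=corner} will
show that it is bounded.

For $x\in L^p(\cL G)$ and $a\in M_n$, inspection of the polar decompositions
gives $P_F(a\otimes x)P_F=a\otimes P_FxP_F$ and
\begin{equation}\label{eq=covariance}
B_{\lambda_sx\lambda_t^*}(\lambda_t\xi,\lambda_s\eta)=B_x(\xi,\eta).
\end{equation}
In particular the corner of a matrix is the matrix of the corners of its
entries.

\subsection{Fourier multipliers}
We take the defining property from \cite[Definition-Proposition 3.5]{CS}.

\begin{dfn}
A \emph{Fourier multiplier} with symbol $\phi$ is a linear map $T_\phi^p$ on
$L^p(\cL G)$ such that, for all $x\in L^p(\cL G)$ and all $F$,
\begin{equation}\label{eq=def}
P_FT_\phi^p(x)P_F=M_\phi^p(P_FxP_F).
\end{equation}
\end{dfn}

It is shown in \cite{CS} that such a map exists for every $G$, but we will not
need this. We prove Theorem \ref{thm=main}(i) for any linear map satisfying
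\eqref{eq=def}, and in the amenable case we prove existence and uniqueness.

\section{The norm of a corner}\label{sec=corners}

We start with a lemma on Hilbert space. Put $\sigma(t)=\sgn(t)|t|^{2/p}$ for
$t\in\R$. This function is multiplicative, smooth near $1$, and $O(t^2)$ at
infinity. The last two properties give a constant $c_p\ge0$ such that
\begin{equation}\label{eq=taylor}
\sigma(t)\ge1+\tfrac2p(t-1)-c_p(t-1)^2,\qquad t\in\R.
\end{equation}
Set $C_p=1+c_p$.

\begin{lemma}\label{lemma=szego}
Let $Z$ be a self-adjoint operator on a Hilbert space $\cH$. Let $P$ be an
orthogonal projection with $P\cH\subset\dom(Z)$ and $\|ZP\|_2=1$. Then the
quadratic form of $\sigma(Z)$ defines an operator $A\in\cS_p(P\cH)$, and
\[
1-C_p\bigl(1-\|PZP\|_2^2\bigr)\le\|A\|_p\le1 .
\]
\end{lemma}

\begin{proof}
For a unit vector $e\in P\cH$, let $\mu_e$ be the spectral measure of $Z$ at
$e$. The value of the form at $e$ is $\int\sigma\,d\mu_e$, and Jensen's
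inequality gives
\[
\Bigl|\int\sigma\,d\mu_e\Bigr|^p\le\int t^2\,d\mu_e(t)=\|Ze\|^2 .
\]
So $A$ is bounded and self-adjoint, and
$\sum_i|\langle Ae_i,e_i\rangle|^p\le\|ZP\|_2^2=1$ for every orthonormal family
in $P\cH$. It follows that the spectral projections of $A$ away from $0$ have
finite rank. Choosing eigenvectors of $A$ for the $e_i$, we get $\|A\|_p\le1$.

Now let $(m_i)$ be the non-zero eigenvalues of the Hilbert--Schmidt operator
$PZP$, with orthonormal eigenvectors $(e_i)$. Put
$\theta=\sum_im_i^2=\|PZP\|_2^2\le1$. The measure $\mu_{e_i}$ has mean $m_i$ and
variance $\|Ze_i\|^2-m_i^2$. Apply \eqref{eq=taylor} at $t/m_i$, integrate
against $\mu_{e_i}$ and multiply by $m_i^2$. The linear term disappears, and
since $\sigma(t/m_i)=\sigma(t)/\sigma(m_i)$ we obtain
\[
|m_i|^{2-2/p}\,|\langle Ae_i,e_i\rangle|\ge m_i^2-c_p\bigl(\|Ze_i\|^2-m_i^2\bigr).
\]
Sum over $i$. By H\"older's inequality the left side is at most
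$\theta^{1-1/p}\|A\|_p\le\|A\|_p$. The right side is at least
$\theta-c_p(1-\theta)=1-C_p(1-\theta)$.
\end{proof}

\begin{thm}\label{thm=corner}
Let $x=u|x|\in L^p(\cM_n)$ have norm $1$, and let $\zeta\in L^2(G;\cS_2^n)$ be
the unit vector corresponding to $z=u|x|^{p/2}$. For every $F$, the corner
$P_FxP_F$ belongs to $\cS_p$ and
\[
1-C_p\,\delta\le|F|^{-1/p}\|P_FxP_F\|_p\le1,
\qquad\text{where}\quad
\delta=\int_G\frac{|gF\setminus F|}{|F|}\,|\zeta(g)|^2\,dg .
\]
\end{thm}

\begin{proof}
For a Borel set $E\subset G$, Proposition \ref{prop=plancherel} and the
substitution $s=gt$ give
\[
\|P_EzP_F\|_2^2=\int_F\int_E|\zeta(st^{-1})|^2\Delta(t)^{-1}\,ds\,dt
=\int_G|gF\cap E|\,|\zeta(g)|^2\,dg .
\]
Thus $\|zP_F\|_2^2=|F|$ and $\|P_FzP_F\|_2^2=(1-\delta)|F|$. As $z^*$ is also a
unit vector of $L^2(\cM_n)$, we have $\|z^*P_F\|_2^2=|F|$ as well. Therefore
Lemma \ref{lemma=szego} applies to
\[
Z=(2|F|)^{-1/2}\begin{pmatrix}0&z\\z^*&0\end{pmatrix},\qquad P=P_F\oplus P_F,
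\]
and $\|PZP\|_2^2=1-\delta$. The sign of $Z$ is
$\left(\begin{smallmatrix}0&u\\u^*&0\end{smallmatrix}\right)$, and
$|Z|^{1/p}=(2|F|)^{-1/(2p)}\bigl(u|x|^{1/2}u^*\oplus|x|^{1/2}\bigr)$. So the
form of $\sigma(Z)$ at $(\eta,\xi)$ is
$(2|F|)^{-1/p}\,2\,\mathrm{Re}\,B_x(\xi,\eta)$, that is,
\[
A=(2|F|)^{-1/p}\begin{pmatrix}0&P_FxP_F\\(P_FxP_F)^*&0\end{pmatrix}.
\]
Hence $\|A\|_p=|F|^{-1/p}\|P_FxP_F\|_p$.
\end{proof}

\section{Transference}\label{sec=transference}

In this section $G$ is arbitrary. We apply Theorem \ref{thm=corner} to a small
neighbourhood of the identity.

\begin{thm}\label{thm=transference}
If $T$ is a Fourier multiplier on $L^p(\cL G)$ with symbol $\phi$, then
$\|M_\phi^p\|_{\CB}\le\|T\|_{\CB}$.
\end{thm}

\begin{proof}
We may assume that $\|T\|_{\CB}<\infty$. Let $s_1,\dots,s_n\in G$, with
repetitions allowed, let $a\in M_n$ and put
$b=(\phi(s_is_j^{-1})a_{ij})_{i,j}$. We first show that
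\begin{equation}\label{eq=finite}
\|b\|_p\le\|T\|_{\CB}\|a\|_p .
\end{equation}

Fix $0<\varepsilon<1$ and a compact neighbourhood $V$ of the identity such that
$d(s_is,s_i)\le\varepsilon$ for all $s\in V$ and all $i$. The function
$g\mapsto|gV\setminus V|$ is continuous and vanishes at the identity. Choose a
unit vector $\zeta\in L^2G$ supported where
$C_p|gV\setminus V|\le\varepsilon|V|$, and let $x\in L^p(\cL G)$ be the unit
vector that corresponds to it under the Plancherel and Mazur maps. By Theorem
\ref{thm=corner},
\[
k=|V|^{-1/p}P_VxP_V\quad\text{satisfies}\quad1-\varepsilon\le\|k\|_p\le1 .
\]
With the unitary $U=\sum_ie_{ii}\otimes\lambda_{s_i}\in\cM_n$, set
\[
y=U^*\,(\id\otimes T)\bigl(U(a\otimes x)U^*\bigr)\,U,
\qquad\text{so that}\quad\|y\|_p\le\|T\|_{\CB}\|a\|_p .
\]
Its entries are
$y_{ij}=a_{ij}\lambda_{s_i}^*T(\lambda_{s_i}x\lambda_{s_j}^*)\lambda_{s_j}$. By
\eqref{eq=covariance}, and \eqref{eq=def} for $F=\bigcup_is_iV$,
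\[
|V|^{-1/p}P_Vy_{ij}P_V
=a_{ij}\,\lambda_{s_i}^*M_\phi^p(\lambda_{s_i}k\lambda_{s_j}^*)\lambda_{s_j}.
\]
The right side is the Schur multiplier with symbol $\phi(s_is\,(s_jt)^{-1})$
applied to $a_{ij}k$. In other words $|V|^{-1/p}P_VyP_V=S_\tau(a\otimes k)$,
where $\tau(i,s)=s_is$ on $\{1,\dots,n\}\times V$. For $\tau'(i,s)=s_i$ we have
$S_{\tau'}(a\otimes k)=b\otimes k$. Now \eqref{eq=perturbation} and the upper
bound of Theorem \ref{thm=corner} give
\[
(1-\varepsilon)\|b\|_p\le\|b\otimes k\|_p
\le\|S_\tau(a\otimes k)\|_p+2\varepsilon\|a\|_p
\le\|y\|_p+2\varepsilon\|a\|_p ,
\]
and \eqref{eq=finite} follows as $\varepsilon\to0$.

It remains to pass from finite matrices to kernels. This is a simple case of
\cite[Theorem 1.19]{LS}, and we include the argument. By density it suffices to
estimate $(\id\otimes M_\phi^p)(A)$ when $A$ is a finite rank operator on
$\C^m\otimes L^2K$, with $K\subset G$ compact. Partition $K$ into finitely many
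Borel sets $E_l$ of $d$-diameter at most $\varepsilon$, and pick $t_l\in E_l$.
By \eqref{eq=perturbation}, $(\id\otimes M_\phi^p)(A)$ is within
$2\varepsilon\|A\|_p$ of
\[
A'=\sum_{l,l'}\phi(t_lt_{l'}^{-1})P_{E_l}AP_{E_{l'}} .
\]
Let $\cH_0$ be the span of the ranges of $A$ and $A^*$, and choose an
orthonormal basis in each of the finite dimensional spaces $P_{E_l}\cH_0$. In
the union of these bases, $A$ and $A'$ are finite matrices related as $a$ and
$b$ above. So $\|A'\|_p\le\|T\|_{\CB}\|A\|_p$ by \eqref{eq=finite}, and we let
$\varepsilon\to0$.
\end{proof}

\section{Amenable groups}\label{sec=amenable}

Suppose now that $G$ is amenable. There is then a net $(F_\iota)$ of compact
sets of positive measure such that $|gF_\iota\setminus F_\iota|/|F_\iota|\to0$
uniformly for $g$ in compact sets \cite[Theorem 4.10]{Pat}.

\begin{thm}\label{thm=limit}
For every $n$ and every $x\in L^p(\cM_n)$,
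\[
\|x\|_p=\lim_\iota|F_\iota|^{-1/p}\|P_{F_\iota}xP_{F_\iota}\|_p .
\]
\end{thm}

\begin{proof}
We may assume that $\|x\|_p=1$. For every compact $K\subset G$, the number
$\delta$ of Theorem \ref{thm=corner} for $F=F_\iota$ is at most
\[
\sup_{g\in K}\frac{|gF_\iota\setminus F_\iota|}{|F_\iota|}
+\int_{G\setminus K}|\zeta(g)|^2\,dg .
\]
Hence it tends to $0$ along the net.
\end{proof}

The following corollary completes the proof of Theorem \ref{thm=main}. The
existence of $T_\phi^p$ is checked in the next section.

\begin{corollary}
Let $\cU$ be an ultrafilter refining the net. The map
\[
j:L^p(\cL G)\to\prod_{\cU}\cS_p(L^2G),\qquad
j(x)=\bigl(|F_\iota|^{-1/p}P_{F_\iota}xP_{F_\iota}\bigr)_\iota ,
\]
is a complete isometry, and $j\circ T_\phi^p=(\prod_{\cU}M_\phi^p)\circ j$.
Consequently $\|T_\phi^p\|\le\|M_\phi^p\|$ and
$\|T_\phi^p\|_{\CB}=\|M_\phi^p\|_{\CB}$.
\end{corollary}

\begin{proof}
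The family $j(x)$ is bounded by Theorem \ref{thm=corner}. Theorem
\ref{thm=limit} says that $\id\otimes j$ is an isometry from $L^p(\cM_n)$ into
$\prod_{\cU}\cS_p(\C^n\otimes L^2G)$ for each $n$. The intertwining relation is
\eqref{eq=def}. Hence $\|\id\otimes T_\phi^p\|\le\|\id\otimes M_\phi^p\|$ for
each $n$. Theorem \ref{thm=transference} gives the reverse inequality for the
completely bounded norms.
\end{proof}

\section{Existence of the Fourier multiplier}\label{sec=existence}

This section uses one more standard fact, the Hausdorff--Young theorem
\cite[Theorem 4.5]{Terp}; see also \cite[Sections 2 and 3]{KLZ}. Let
$2\le r<\infty$ and let $r'$ be the conjugate exponent. For $f\in L^2_cG$, the
operator $\cF(f)=\lambda(f)\Delta^{1/r}$ belongs to $L^r(\cL G)$ and
$\|\cF(f)\|_r\le\|f\|_{r'}$. These operators are dense in $L^r(\cL G)$. Note
that $\cF(f)$ maps $L^2_cG$ into itself, with kernel
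$f(st^{-1})\Delta(t)^{-1/r'}$.

\begin{prop}
If $G$ is amenable, there is a unique Fourier multiplier on $L^p(\cL G)$ with
symbol $\phi$.
\end{prop}

\begin{proof}
Let $D$ be the space of those $x\in L^p(\cL G)$ for which some
$y\in L^p(\cL G)$ satisfies $P_FyP_F=M_\phi^p(P_FxP_F)$ for all $F$. By Theorem
\ref{thm=limit}, $y$ is unique and $\|y\|_p\le\|M_\phi^p\|\|x\|_p$. Since taking
a corner is continuous by Theorem \ref{thm=corner}, $D$ is closed. It remains to
show that $D$ is dense.

Take $r=2p$. Each element of $L^p(\cL G)$ is a product of two elements of
$L^r(\cL G)$. By H\"older's inequality it is therefore enough to show that
$x=\cF(f)\cF(g)$ lies in $D$ for $f,g\in L^2_cG$. On $L^2_cG$ this operator has
the bounded kernel, locally,
\[
\Delta(t)^{-1/r'}\int_Gf(sv^{-1})\,g(vt^{-1})\,\Delta(v)^{-1/r'}\,dv .
\]
The compact sets $\alpha(\supp f)$ and $\beta((\supp g)^{-1})$ span a separable
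Hilbert space. Let $\alpha_k,\beta_k$ be the coordinates of $\alpha,\beta$ along
an orthonormal basis of that space, and put $f_k(h)=\alpha_k(h)f(h)$ and
$g_k(h)=\overline{\beta_k(h^{-1})}g(h)$. By \eqref{eq=factorization},
\begin{equation}\label{eq=splitting}
\sum_kf_k(sv^{-1})\,g_k(vt^{-1})=\phi(st^{-1})\,f(sv^{-1})\,g(vt^{-1}),
\end{equation}
and the sum of the absolute values is at most $|f(sv^{-1})g(vt^{-1})|$.
Moreover $\sum_k\|f_k\|_2\|g_k\|_2\le\|f\|_2\|g\|_2$. All these functions are
supported in one compact set and $r'\le2$, so
$\sum_k\|f_k\|_{r'}\|g_k\|_{r'}<\infty$. Hence
\[
y=\sum_k\cF(f_k)\cF(g_k)
\]
converges absolutely in $L^p(\cL G)$. By \eqref{eq=splitting} and dominated
convergence, the kernel of $P_FyP_F$ is $\phi(st^{-1})$ times the kernel of
$P_FxP_F$. Thus $x\in D$.
\end{proof}

\end{document}
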